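# Finite-temperature droplets of dipolar bosons from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the finite-temperature equation of state and extended Gross-Pitaevskii functional of a dipolar Bose gas with two- and three-body forces from its many-body Hamiltonian. For weak, smooth interactions near the threshold $a=a_{dd}$, matching upper and lower bounds fix the free energy through Lee-Huang-Yang order. This holds in the thermodynamic limit and for a single three-dimensional droplet. The fluctuation term is real and needs no infrared cutoff. For short-range forces its thermal part shifts the chemical potential as $T^3$, not $T^2$. In the weak-coupling limit a liquid coexists with a saturated thermal halo at every $T>0$, even for $a>a_{dd}$, and its density increases strictly with temperature.

## I. Introduction

Gases of dysprosium and erbium form dense droplets when the dipolar attraction outweighs the contact repulsion [1–3]. Droplets of polar molecules have now been seen to emerge directly from a thermal gas [4]. At zero temperature, droplets are described by adding the Lee-Huang-Yang (LHY) energy, in its dipolar form [5], to the Gross-Pitaevskii (GP) functional [6,7].

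Boudjemâa [8] carried this description to finite temperature in the Hartree-Fock-Bogoliubov-Popov approximation. That work proposed an equation of state with three-body forces and a thermal term $\propto T^2n^{-1/2}$, and found a droplet surrounded by a halo. Aybar and Oktel [9] and Sánchez-Baena et al. [10] later used the full thermal Bogoliubov integral and found that heating favors high density. Their temperature-dependent extended GP equation is now the standard tool.

However, this equation rests on a local density approximation around a uniform state whose Bogoliubov spectrum is partly imaginary. The thermal term has to be defined by a momentum cutoff [10] or by a fit made in the stable regime [11]. Proofs of the LHY free energy require nonnegative short-range potentials [12], as does the weak-coupling ground-state result of Ref. [13]. For dipoles, the GP energy has been derived without the fluctuation terms [14]. We know of no derivation of the finite-temperature droplet theory.

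We give one here for weak, smooth interactions. We prove that the many-body free energy equals the minimum of an explicit functional, with an error smaller than the quantum and thermal fluctuation energies. The proof shows that fluctuations must be evaluated at the stability threshold, a prescription introduced for mixtures by Petrov [6]. It adapts three known ideas: kinetic localization that retains a lattice Laplacian [15], the excitation Fock space [16], and the variational principle of magnetostatics [17].

Section II defines the model and proves the bounds. Section III gives the equation of state and the liquid-vapor coexistence. Section IV treats droplets, and Sec. V concludes.

## II. Three-body model and its free energy

We set $\hbar=m=k_B=1$, $\beta=1/T$ and $\int_k=\int d^3k/(2\pi)^3$. Let $\chi\ge0$ be smooth and radial, with $\int\chi=1$ and support in the unit ball. Bosons polarized along $z$ occupy a box $\Lambda$ with hard walls and sides $L_x,L_y,L_z$. The Hamiltonian is

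$$
H_N=\sum_i\Big[-\tfrac12\nabla_i^2+\lambda U(x_i)\Big]+\sum_{i<j}v(x_i-x_j)+g_3\sum_{i<j<l}\int\chi(y-x_i)\chi(y-x_j)\chi(y-x_l)\,dy, \tag{1}
$$

where $\hat v(k)=\hat\chi(k)^2[g_2+C_{dd}(k_z^2/k^2-\frac13)]$. Beyond distance 2, $v$ is exactly the dipole-dipole potential. The trap $U$ is a fixed bounded Lipschitz function of $(x/L_x,y/L_y,z/L_z)$ and may include a chemical potential.

A dilute droplet requires near cancellation of the mean-field terms. We therefore take

$$
C_{dd}=\lambda,\qquad g_2=\lambda/3+b\lambda^2,\qquad g_3=c\lambda^3,\qquad \lambda\to0, \tag{2}
$$

with $b>0$, $c\ge0$ and $T>0$ fixed. Put

$$
V(k)=\hat\chi(k)^2k_z^2/k^2,\qquad v_0=\int_kV,\qquad b_2=\int_kV^2/k^2 .
$$

Let $a_{dd}=C_{dd}/12\pi$, and let $a$ denote the scattering length through second Born order. Then $4\pi(a-a_{dd})=\lambda^2(b-b_2)$, so both signs of $a-a_{dd}$ are covered.

The relevant densities are $n=u/\lambda$ with $u$ of order one. We fix a window $W=[r_1,r_2]$ with $0\le r_1<r_2$, which may be arbitrarily narrow, and define

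$$
F=-T\ln\sum_{N:\ \lambda N/|\Lambda|\in W}\operatorname{Tr}e^{-\beta H_N}.
$$

With $E_k=k^2/2$, $\varepsilon_k=(E_k^2+2uV(k)E_k)^{1/2}$ and $w(u)=bu^2/2+cu^3/6$, the local free energy is

$$
f(u)=w(u)+\frac12\int_k(\varepsilon_k-E_k-uV)+T\int_k\ln(1-e^{-\beta\varepsilon_k}). \tag{3}
$$

The value $f_0=f(0)=-\zeta(\frac52)T^{5/2}/(2\pi)^{3/2}$ is that of the saturated ideal gas. The product formula for $\sinh$ gives

$$
f=f_0+w+\Phi-\tfrac12v_0u,\qquad \Phi(u)=\frac T2\sum_{\omega\in2\pi T\mathbb Z}\int_k\ln[1+uVG_\omega(E_k)], \tag{4}
$$

where $G_\omega(E)=2E/(E^2+\omega^2)$. Thus $\Phi$ is increasing and concave, with $\Phi(0)=0$. It is Lipschitz, because $\Phi'(0)=\frac12\int_kV\coth(\beta E_k/2)$ is finite.

The extended GP functional is

$$
\mathcal F[u]=I[u]+\frac{D[u]}{2\lambda}+\int_\Lambda[Uu+f(u)],\qquad
I[u]=\frac1{2\lambda}\int|\nabla\sqrt u|^2,\qquad D[u]=\int_k\frac{k_z^2}{k^2}|\hat u|^2. \tag{5}
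$$

Let $\mathcal F_{\min}$ be its infimum over densities with $\sqrt u\in H_0^1(\Lambda)$ and mean value in $W$. Let $\mathcal F^0_{\min}$ be the same infimum with $D$ omitted.

**Theorem 1.** *Fix $A$, and consider boxes with all sides at least $\lambda^{-1/2}$ and with $\mathcal F_{\min}\le A|\Lambda|$. As $\lambda\to0$, uniformly over these boxes:*

*(a) $\mathcal F^0_{\min}-o(|\Lambda|)\le F\le\mathcal F_{\min}+o(|\Lambda|)$.*

*(b) If $|\Lambda|\le\lambda^{-9/4}$, then $F=\mathcal F_{\min}+o(|\Lambda|)$.*

The condition on $\mathcal F_{\min}$ is automatic if $r_1=0$. Section IV shows that the volumes in (b) are large enough to hold a droplet.

In the proof, $\eta>0$ is small and is sent to zero last. Constants $C$ do not depend on $\eta$, while the symbols $O$ and $o$ may. We set $u_m=2\Phi'(0)/(b\eta)$ and write $u\wedge u_m$ for the minimum. Then

$$
0\le\Phi(u)-\Phi(u\wedge u_m)\le\Phi'(0)u^2/u_m\le\eta\,w(u). \tag{6}
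$$

Let $M(y)=\sum_i\chi(y-x_i)$. The interaction in Eq. (1) equals

$$
\tfrac\lambda2D[M]-\tfrac\lambda2v_0N+\mathcal W,\qquad \mathcal W\ge(1-C\lambda)\int w(\lambda M)-C\lambda^2N . \tag{7}
$$

Here $\mathcal W\ge0$ collects the $b$ and $c$ terms, and the corrections in its bound remove self-interactions.

### Lower bound

Tile space with cubes $\Delta$ of side $\ell=\ln(1/\lambda)$, and extend wave functions by zero. The cubes meeting $\Lambda$ number $B=(1+o(1))|\Lambda|/\ell^3$. A *sector* is a list of their occupations $N_\Delta$.

The logarithm of the number of sectors in the window is at most $CB\ln(1/\lambda)=o(|\Lambda|)$. It therefore suffices to bound $H_N$ below by an operator that preserves sectors, and to estimate each sector separately.

Given a sector, put $\rho=\lambda N_\Delta/\ell^3$ on $\Delta$, so that $\int\rho\le r_2|\Lambda|$. Let $g\propto e^{-|x|/d}$ have unit integral, with $d=\lambda^{-0.47}$. Define

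$$
g_1=g*\chi,\qquad \bar u=g_1*\rho .
$$

We will use $|\nabla g_1|\le g_1/d$ and $\ell\ll d\ll\lambda^{-1/2}$.

**1. Kinetic energy.** Let $e_k$, with $k\in(\pi/\ell)\mathbb N_0^3$, be the Neumann modes of a cube. For $h\in H^1(\mathbb R^3)$ put $h_\Delta=\langle e_0,h\rangle$. For neighboring cubes along $x$,

$$
h_{\Delta'}-h_\Delta=\ell^{-3/2}\int t(x)\,\partial_xh ,
$$

where $t$ is the tent function of height $\ell$ on $\Delta\cup\Delta'$.

In each cube split $h=h_<+h_>$ at $|k|=\kappa/\ell$. The tents in one direction sum to $\ell$. By Cauchy-Schwarz, the contributions of $h_<$ have squared sum at most $\ell^2\|\nabla h_<\|^2$. The sine coefficients of a linear function decay as the inverse index, so those of $h_>$ have squared sum at most $C\ell^2\kappa^{-1}\|\nabla h_>\|^2$. Taking $\kappa=C\eta^{-2}$ gives

$$
\ell^{-2}\sum_{\langle\Delta\Delta'\rangle}|h_\Delta-h_{\Delta'}|^2\le(1+\eta)\|\nabla h_<\|^2+\eta\|\nabla h_>\|^2 .
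$$

Multiply this by $1-2\eta$ and subtract it from $\|\nabla h\|^2$. The result is

$$
\tfrac12\|\nabla h\|^2\ge\sum_\Delta\sum_{k\ne0}(\tau_k+\gamma)|\langle e_k,h\rangle|^2+\frac{1-2\eta}{2\ell^2}\sum_{\langle\Delta\Delta'\rangle}|h_\Delta-h_{\Delta'}|^2 .
$$

Here $\gamma=\eta\pi^2/4\ell^2$. Also $\tau_k=\eta E_k/2$ for the $O(1)$ modes with $|k|\le\kappa/\ell$, and $\tau_k=(1-2\eta)E_k$ otherwise. In particular $\tau_k\ge\gamma$.

Let $a_\Delta$ annihilate the mode $e_0$, and put $n_\Delta=a_\Delta^\dagger a_\Delta$ and $N_\Delta^+=N_\Delta-n_\Delta$. A symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its row sums. Hence, for neighboring cubes,

$$
(a-a')^\dagger(a-a')\ge n+n'-2\sqrt{(n+1)(n'+1)}\ge(1-\eta)(\sqrt n-\sqrt{n'})^2-O(1).
$$

The many-body kinetic energy is therefore at least

$$
\sum_\Delta\mathcal T_\Delta+\gamma P+(1-3\eta)S-o(|\Lambda|), \tag{8}
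$$

where

$$
\mathcal T_\Delta=\sum_{k\neq0}\tau_ka_k^\dagger a_k,\qquad P=\sum_\Delta N_\Delta^+,\qquad S=\frac1{2\ell^2}\sum_{\langle\Delta\Delta'\rangle}(\sqrt{n_\Delta}-\sqrt{n_{\Delta'}})^2 .
$$

**2. Dipolar energy.** We use the variational formula

$$
D[M]=\sup_\phi\Big[2\int M\,\partial_z\phi-\int|\nabla\phi|^2\Big]. \tag{9}
$$

Let $\Delta^\circ$ be the part of $\Delta$ farther than 1 from its boundary. Restricting $\phi$ to $H_0^1(\Delta^\circ)$ gives a maximizer $\phi_\Delta$ and the value

$$
D_\Delta=\|\nabla\phi_\Delta\|^2=\Big\|\sum_{x_i\in\Delta}\xi(x_i)\Big\|^2 .
$$

Here $\xi(x)$ is the $L^2$ projection of $\chi(\cdot-x)\hat z$ onto gradients of functions in $H_0^1(\Delta^\circ)$. We have $\|\xi(x)\|\le\|\chi\|_2$. Also $\int_\Delta\xi(x)\,dx=0$, because constant fields are orthogonal to these gradients.

Let $\bar\phi$ be the maximizer in Eq. (9) for $\bar u$, so that $\|\nabla\bar\phi\|^2=D[\bar u]$. For a constant $A'$ to be fixed later, define

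$$
\phi_0=\frac s\lambda\,g*\bar\phi,\qquad s=\min\{1,(A'\lambda|\Lambda|/D[\bar u])^{1/2}\}.
$$

For part (a), take $s=0$ instead. Insert $\phi=\phi_0+\sum_\Delta\phi_\Delta$ in Eq. (9).

Since $\int\nabla\phi_\Delta=0$, Poincaré's inequality bounds each cross term:

$$
2\Big|\int\nabla\phi_0\cdot\nabla\phi_\Delta\Big|\le\eta D_\Delta+C\eta^{-1}\ell^2\int_\Delta|\nabla\nabla\phi_0|^2 .
$$

After multiplication by $\lambda$, the last terms sum to $O(\ell^2d^{-2}|\Lambda|)$.

The part of $\frac\lambda2D[M]$ that is linear in $\phi_0$ is $\sum_iJ(x_i)$, with $J=s\,g_1*\partial_z\bar\phi$. Replacing $J$ by its mean in each cube turns this into exactly $sD[\bar u]/\lambda$. The quadratic part costs at most $s^2D[\bar u]/2\lambda$.

The remainder $j$ of $J$ has zero mean in each cube and satisfies

$$
|j|\le\delta_1=O\big(\ell d^{-5/2}(\lambda|\Lambda|)^{1/2}\big),
$$

because $\|\nabla g_1\|_2\le Cd^{-5/2}$. It has no matrix element from $e_0$ to $e_0$, so

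$$
\Big|\Big\langle\sum_{x_i\in\Delta}j(x_i)\Big\rangle\Big|\le3\delta_1\sqrt{N_\Delta\langle N_\Delta^+\rangle}\le\frac\gamma2\langle N_\Delta^+\rangle+\frac{C\delta_1^2N_\Delta}{\gamma}.
$$

The last terms sum to $O(\ell^4d^{-5}|\Lambda|^2)$, which is $o(|\Lambda|)$ when $|\Lambda|\le\lambda^{-9/4}$. Altogether,

$$
\tfrac\lambda2D[M]\ge(1-\eta)\tfrac\lambda2\sum_\Delta D_\Delta+\mathcal D-\tfrac\gamma2P-o(|\Lambda|), \tag{10}
$$

where $\mathcal D=\frac12\min\{D[\bar u]/\lambda,\,A'|\Lambda|\}$ in case (b) and $\mathcal D=0$ in case (a).

**3. Reduction of one cube to oscillators.** Let $H_\Delta=\mathcal T_\Delta+(1-\eta)\frac\lambda2D_\Delta$. We claim that, uniformly in $N_\Delta$,

$$
-T\ln\operatorname{Tr}e^{-\beta H_\Delta}\ge\ell^3\big[f_0+\Phi(\rho\wedge u_m)-C\eta(1+\rho)-o(1)\big]. \tag{11}
$$

The case $N_\Delta=0$ is trivial. Otherwise, since $D_\Delta\ge0$, we may lower the coupling $(1-\eta)\lambda$ to the value $\lambda'$ defined by $\lambda'N_\Delta=u'\ell^3$, where $u'=(1-\eta)(\rho\wedge u_m)$.

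Identify the $N_\Delta$-particle space with the subspace $\mathcal N\le N_\Delta$ of the Fock space of the modes $k\ne0$, where $\mathcal N$ counts the excitations. Put $\xi_k=\langle e_0,\xi e_k\rangle$ and $a(\xi)=\sum_k\xi_ka_k$. Then $\sum_k\|\xi_k\|^2\le C$. The vector-valued operator $X=\sqrt{\lambda'}\sum_i\xi(x_i)$ becomes

$$
X=\sqrt{\lambda'}\Big[\sqrt{N_\Delta-\mathcal N}\,a(\xi)+a^\dagger(\xi)\sqrt{N_\Delta-\mathcal N}+\sum_{k,p\ne0}\langle e_k,\xi e_p\rangle a_k^\dagger a_p\Big].
$$

We compare $H_\Delta=\mathcal T_\Delta+\frac12X^\dagger X$ with

$$
H_B=\mathcal T_\Delta+\tfrac12Y^\dagger Y,\qquad Y=\sqrt{\lambda'N_\Delta}\,[a(\xi)+a^\dagger(\xi)] .
$$

Let $\mathfrak m=\lambda^{-1/3}$. Let $\theta$ be a smooth cutoff in $\mathcal N/\mathfrak m$, with values in $[0,1]$, equal to 1 below $\frac12$ and to 0 above 1. Three bounds hold on its support:

- the last sum in $X$ has norm at most $C\mathfrak m$;
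- $\sqrt{N_\Delta}-\sqrt{N_\Delta-\mathcal N}\le\sqrt{\mathfrak m}$, while $a(\xi)$ and $a^\dagger(\xi)$ have norm at most $C\sqrt{\mathfrak m}$;
- their commutators with $\theta$ have norm at most $C/\sqrt{\mathfrak m}$.

Consequently

$$
\|\theta X-Y\theta\|\le C\sqrt\lambda\,\mathfrak m+C(u_m\ell^3/\mathfrak m)^{1/2}=:\delta_2=O(\ell^{3/2}\lambda^{1/6}).
$$

Since $\theta$ commutes with $\mathcal T_\Delta$ and $\mathcal T_\Delta\ge\gamma\mathcal N$, every normalized $\Psi$ obeys

$$
\langle\theta\Psi,H_B\theta\Psi\rangle^{1/2}\le\langle H_\Delta\rangle^{1/2}+\delta_2,\qquad \|\theta\Psi\|^2\ge1-2\langle H_\Delta\rangle/\gamma\mathfrak m .
$$

By the min-max principle, every eigenvalue of $H_\Delta$ below $\ell^4$ is at least the corresponding eigenvalue of $H_B$ minus 1, for small $\lambda$.

The higher eigenvalues contribute at most $e^{-\beta\ell^4/2}\operatorname{Tr}e^{-\beta\mathcal T_\Delta/2}=e^{-\beta\ell^4/2+O(\ell^3)}$ to the trace. This is negligible, because the vacuum gives $\operatorname{Tr}e^{-\beta H_B}\ge e^{-O(\ell^3)}$. Hence

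$$
\operatorname{Tr}e^{-\beta H_\Delta}\le C\operatorname{Tr}e^{-\beta H_B}.
$$

**4. Free energy of the oscillators.** Let $K\ge0$ be the trace-class operator on $L^2(\Delta)$ with kernel $\xi(x)\cdot\xi(x')$. With $q_k=(a_k+a_k^\dagger)/\sqrt2$, we have $H_B=\mathcal T_\Delta+u'\sum K_{kp}q_kq_p$. The Gaussian path integral gives

$$
-T\ln\operatorname{Tr}e^{-\beta H_B}=T\sum_{k\ne0}\ln(1-e^{-\beta\tau_k})+\frac T2\sum_\omega\operatorname{Tr}\ln\big[1+u'G_\omega(\tau)^{1/2}KG_\omega(\tau)^{1/2}\big]. \tag{12}
$$

The first sum is $\ell^3[(1-2\eta)^{-3/2}f_0+o(1)]$.

Define $K'=\sum_{k\ne0}V(k)|e_k\rangle\langle e_k|$. We show that

$$
K\le K',\qquad \operatorname{Tr}(K'-K)=o(\ell^3).
$$

The form $\langle h,Kh\rangle$ is the supremum (9) with source $\chi*h$ and $\phi\in H_0^1(\Delta^\circ)$. On $\Delta^\circ$ we have $\chi*e_k=\hat\chi(k)e_k$. Expand $\phi$ in the functions $\cos k_xx\,\cos k_yy\,\sin k_zz$ and maximize over all coefficients freely. This gives $K\le K'$.

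Compactly supported test functions exhaust Eq. (9), so $\|\xi(x)\|^2\to D[\chi]=v_0$ as the distance from $x$ to $\partial\Delta$ grows. Thus $\operatorname{Tr}K=\ell^3(v_0+o(1))$. The same holds for $\operatorname{Tr}K'$, which is a Riemann sum.

Each term of the $\omega$ sum in Eq. (12) is nonnegative and increases with $G_\omega$. Keep finitely many frequencies and cap $G_\omega$ at a constant $\Gamma$. Replacing $K$ by $K'$ then changes each trace by at most $u_m\Gamma\operatorname{Tr}(K'-K)=o(\ell^3)$, and leaves a Riemann sum.

Now remove the two truncations. The convergence is uniform for $u'\le u_m$ by Dini's theorem. Since $G_\omega((1-2\eta)E)\ge(1-2\eta)G_\omega(E)$, concavity bounds the second term of Eq. (12) below by

$$
\ell^3[(1-3\eta)\Phi(\rho\wedge u_m)-o(1)].
$$

This proves Eq. (11).

**5. Recovering the functional.** Pointwise, $g*(\lambda M)\ge e^{-\sqrt3\ell/d}\,\bar u$. Jensen's inequality then gives $\int w(\lambda M)\ge(1-o(1))\int w(\bar u)$. The trap energy is $\int U\bar u+o(|\Lambda|)$, because $|\nabla U|\le C\sqrt\lambda$.

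Combine Eqs. (7), (8), (10) and (11). The operator $(1-3\eta)S+\gamma P/2$ is a function of the commuting numbers $n_\Delta$ and $N_\Delta$, so in each sector we may replace it by its minimum over $0\le n_\Delta\le N_\Delta$. Up to an error $(C\eta+o(1))|\Lambda|$, $F$ is at least the minimum over $\{N_\Delta,n_\Delta\}$ of

$$
(1-3\eta)S+\tfrac\gamma2P+\mathcal D+f_0|\Lambda|+\int\big[(1-\eta)w(\bar u)+U\bar u-\tfrac12v_0\bar u+\Phi(\rho\wedge u_m)\big]. \tag{13}
$$

Write $\rho=\rho_0+\rho_+$ with $\rho_0=\lambda n_\Delta/\ell^3$. The functional $I$ is convex and homogeneous of degree one, hence subadditive. The bound on $\nabla g_1$ gives $I[g_1*\rho_+]\le P/8d^2$.

For $\rho_0$, let $\Gamma_\sigma(x)$ be the integral of $g_1(x-y)$ over a face $\sigma$ normal to direction $i$. Let $\rho_0$ and $\rho_0'$ be the values on its two sides. Then

$$
|\partial_i(g_1*\rho_0)|^2=\Big|\sum_\sigma(\rho_0'-\rho_0)\Gamma_\sigma\Big|^2\le\sum_\sigma\big(\sqrt{\rho_0'}-\sqrt{\rho_0}\big)^2\Gamma_\sigma\ \sum_\sigma2(\rho_0+\rho_0')\Gamma_\sigma .
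$$

The last factor is at most $4e^{\ell/d}\ell^{-1}g_1*\rho_0$, and $\int\Gamma_\sigma=\ell^2$. Therefore

$$
I[\bar u]\le e^{\ell/d}S+P/8d^2. \tag{14}
$$

By Cauchy-Schwarz, the total variation of $\rho_0$ is at most $C\lambda\sqrt{SN}$. It follows that

$$
\|\bar u-\rho\|_1\le Cd\sqrt\lambda\,(S+|\Lambda|)+2\lambda P. \tag{15}
$$

Since $\Phi$ is Lipschitz, Eqs. (15) and (6) let us replace $\Phi(\rho\wedge u_m)$ by $\Phi(\bar u)$. The term $\gamma P/2$ absorbs all errors proportional to $P$. By Eq. (14), expression (13) is then at least

$$
(1-4\eta)\Big(I[\bar u]+\int w(\bar u)\Big)+\mathcal D+f_0|\Lambda|+\int\big[U\bar u-\tfrac12v_0\bar u+\Phi(\bar u)\big]-o(|\Lambda|).
$$

The last integral is bounded in modulus by $C|\Lambda|$. If the whole expression exceeds $A|\Lambda|$, there is nothing to prove. Otherwise $I[\bar u]$, $\int w(\bar u)$ and $\mathcal D$ are at most $C|\Lambda|$, with $C$ independent of $A'$. The factor $1-4\eta$ then costs only $C\eta|\Lambda|$. In case (b), choosing $A'>2C$ forces $\mathcal D=D[\bar u]/2\lambda$.

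It remains to confine $\bar u$ to $\Lambda$. Its mass beyond distance $\lambda^{-0.49}$ from $\Lambda$ is smaller than $|\Lambda|$ times any power of $\lambda$. Cut it off smoothly there, contract the enlarged box linearly onto $\Lambda$, and restore the mass by a constant factor. All these factors are $1+o(1)$, so each term changes by $o(|\Lambda|)$. This proves both lower bounds.

### Upper bound

Take a near-minimizer $u=\psi^2$ with $\psi\ge0$. It satisfies

$$
\|\nabla\psi\|^2+D[u]\le C\lambda|\Lambda|,\qquad \int w(u)\le C|\Lambda|.
$$

Rescaling $u$ by $1+O(\eta)$, at a cost $C\eta|\Lambda|$, we may keep its mean away from the nonzero endpoints of $W$.

Now tile space with cubes of a fixed side $\ell$, sent to infinity after $\lambda\to0$. In each cube contained in $\Lambda$, let $\bar\psi_\Delta$ be the mean of $\psi$ and put $u_\Delta=\bar\psi_\Delta^2\wedge u_m$.

The trial state is Gaussian. Put each Dirichlet sine mode $s_k$ of the cube with $\eta\le|k|\le1/\eta$ in the Gibbs state of

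$$
E_ka^\dagger a+u_\Delta V(k)q^2 .
$$

Leave all other modes empty, and displace the field by $\psi/\sqrt\lambda$. The normal and anomalous correlation kernels are $O(1)$ and vanish between different cubes. Wick's theorem gives the following contributions.

- The kinetic and trap energies are $I[u]+\int Uu+\sum E_k\langle a^\dagger a\rangle+O(\lambda|\Lambda|)$.
- The two- and three-particle densities are at most $\prod_i(\psi(x_i)/\sqrt\lambda+O(1))^2$. By Jensen's inequality, $\langle\mathcal W\rangle\le\int w(u)+o(|\Lambda|)$.
- The mean density is $u/\lambda+O(1)$. Since $D[h]\le\|h\|_2^2$ and $|\hat\chi|\le1$, the direct dipolar energy is at most $D[u]/2\lambda+O(\sqrt\lambda|\Lambda|)$.
- The dipolar exchange and pairing terms that involve $\psi$ sum to $\sum(\langle q^2\rangle-\frac12)\langle\psi s_k,V\psi s_k\rangle$, with $V$ acting as a Fourier multiplier. Those without $\psi$ are $O(\lambda|\Lambda|)$.

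In the last sum, Poincaré's inequality lets us replace $\psi$ by $\bar\psi_\Delta$ at a cost $O(\sqrt\lambda|\Lambda|)$. Also $\langle s_k,Vs_k\rangle-V(k)\to0$ as $\ell\to\infty$, uniformly over the retained modes. Since $\langle q^2\rangle\le\frac12\coth(\beta E_k/2)$, replacing $\bar\psi_\Delta^2$ by $u_\Delta$ costs at most $C\int u^2/u_m\le C\eta|\Lambda|$.

Including its entropy, each mode then contributes exactly

$$
\tfrac12(\varepsilon_k-E_k-u_\Delta V)+T\ln(1-e^{-\beta\varepsilon_k}).
$$

These terms form Riemann sums for $f(u_\Delta)-w(u_\Delta)$. The omitted momenta contribute at most $1+u_\Delta$ times a quantity that vanishes with $\eta$.

The function $f-w$ is Lipschitz, so we may replace $u_\Delta$ by $u$, using Poincaré's inequality and Eq. (6). Cubes cut by the walls contribute $o(|\Lambda|)$, by the bound on $\int u^2$. The free energy of the trial state is thus at most $\mathcal F[u]$ plus an arbitrarily small multiple of $|\Lambda|$.

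Finally, the particle number has mean $\lambda^{-1}\int u+O(|\Lambda|)$ and variance $O(|\Lambda|/\lambda)$. Let $p_N$ be its distribution and $F_N$ the canonical free energy. Removing coherences between different $N$ preserves the energy and raises the entropy. Hence $\sum p_NF_N$ exceeds the trial free energy by at most $T$ times the entropy of $p$, which is $O(\ln\langle N\rangle)=o(|\Lambda|)$.

Inside the window $F_N\ge F$. Outside it, Eq. (7) and the ideal-gas bound give $F_N\ge-C(|\Lambda|+\lambda N)$, and by Chebyshev's inequality these terms contribute $o(|\Lambda|)$. This proves the upper bound and Theorem 1. ∎

## III. Uniform case

Set $U=0$. The dipolar energy depends on the sample shape, and we choose the shape a droplet prefers: a column along the dipoles. Let $L_x=L_y=L$, and take $L_z\to\infty$, then $L\to\infty$, then $\lambda\to0$. The first two limits may be upper or lower limits.

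**Theorem 2.** *In this limit $F/|\Lambda|\to\min_{u\in W}f^{**}(u)$, where $f^{**}$ is the convex hull of $f$. For all $T>0$, $b>0$ and $c\ge0$ there is a unique $u_*>0$ such that*

$$
f^{**}(u)=\begin{cases}f_0+\nu_*u,&u\le u_*,\\ f(u),&u\ge u_*,\end{cases}\qquad \nu_*=f'(u_*)<f'(0). \tag{16}
$$

*The liquid density $u_*$ increases strictly with $T$.*

*Proof.* Let $e(u)=[f(u)-f_0]/u$. By Eq. (4) it is strictly convex, because $\ln(1+x)/x=\int_0^1dt/(1+tx)$ is. Its derivative is

$$
e'(u)=\frac b2+\frac{cu}3-\frac{Q}{u^2},\qquad Q=\frac T2\sum_\omega\int_k\Big[\ln(1+x)-\frac x{1+x}\Big],\qquad x=uVG_\omega .
$$

Every term of $Q$ is nonnegative. For $\omega=0$ we have $x=4uV/k^2$, and rescaling $k$ by $\sqrt u$ shows that this term behaves as $Tu^{3/2}$ at small $u$. Hence $e'\to-\infty$ as $u\to0$. At large $u$, the bound $Q\le\Phi\le Cu$ gives $e'>0$.

So $e$ has a unique minimum, at some $u_*>0$, with value $\nu_*<e(0)=f'(0)$. Beyond $u_*$ we have $f''=2e'+ue''>0$. This proves Eq. (16).

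For the temperature dependence, put $c_T(t)=T\sum_\omega(t+\omega^2)^{-1}=\coth(\beta\sqrt t/2)/2\sqrt t$. Then

$$
Q=\frac12\int_k\int_{E_k^2}^{\varepsilon_k^2}[c_T(t)-c_T(\varepsilon_k^2)]\,dt,\qquad \partial_Tc_T(t)=\frac1{4T^2\sinh^2(\beta\sqrt t/2)} .
$$

The last expression decreases strictly with $t$, so $\partial_TQ>0$. Heating therefore lowers $e'$ and moves its zero $u_*$ upward.

The lower bound on $F$ follows from Theorem 1(a) and Jensen's inequality. For the upper bound, let $r\in W$ minimize $f^{**}$. If $r\ge u_*$, fill the box at density $r$. Otherwise fill a column of relative cross-section $r/u_*$ at density $u_*$. Round the edges over a length $\lambda^{-1/2}$ and renormalize. The edges cost $O(|\Lambda|/L\sqrt\lambda)$, and $D/|\Lambda|\to0$ as $L_z\to\infty$ by dominated convergence. ∎

The linear part of Eq. (16) describes coexistence. The liquid has density $u_*/\lambda$. The vapor has negligible density on that scale and exerts the pressure $-f_0$ of the saturated ideal gas.

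At $T=0$, Eq. (3) gives $e'(0)=(b-b_2)/2$, so a liquid exists only for $a<a_{dd}$. For $a\ge a_{dd}$ the liquid of Theorem 2 is bound by thermal fluctuations alone.

The mechanism is a negative term $\propto Tu^{3/2}$, as in Ref. [18]. Such a term also produces a jump in Bogoliubov-type theories of the contact gas [19], but there it lies in the critical region, where those theories are uncontrolled. Here the jump follows from bounds on the exact free energy.

To obtain closed forms, shrink the range of $\chi$ to zero at fixed $b-b_2$, after the limit $\lambda\to0$. Adding and subtracting $u^2V^2/2k^2$ under the zero-point integral in Eq. (3) makes the limit converge. With $u=C_{dd}n$,

$$
f=2\pi(a-a_{dd})n^2+\frac{g_3}6n^3+\frac{4u^{5/2}}{45\pi^2}+f_{\rm th}. \tag{17}
$$

The third term is the Lima-Pelster energy [5] at $a=a_{dd}$.

The spectrum is now $\varepsilon^2=k^4/4+uk_z^2$. Its density of states is $(4\pi^2)^{-1}\int\varepsilon\,(\varepsilon^2-uk_z^2)^{-1/2}dk_z$, integrated over $k_z^2\le2(\sqrt{u^2+\varepsilon^2}-u)$. Hence

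$$
f_{\rm th}=\frac T{2\pi^2\sqrt u}\int_0^\infty\varepsilon\,\arccos\!\Big(\frac{\varepsilon}{u+\sqrt{u^2+\varepsilon^2}}\Big)\ln(1-e^{-\beta\varepsilon})\,d\varepsilon. \tag{18}
$$

For $T\ll u$ the arccosine tends to $\pi/2$, and

$$
f_{\rm th}\simeq-\frac{\zeta(3)T^3}{4\pi\sqrt u},\qquad \delta\mu_{\rm th}\simeq\frac{\zeta(3)\,T^3}{8\pi\,C_{dd}^{1/2}\,n^{3/2}}. \tag{19}
$$

The term $\propto T^2n^{-1/2}$ of Ref. [8], whose coefficient does not vanish at $a=a_{dd}$, is therefore absent. The three-body coupling enters Eq. (17) only through the mean field, because $g_3n/g_2=O(\lambda)$ in the liquid.

For $u\ll T$, the linear term and the $\omega=0$ term of Eq. (4) give

$$
f_{\rm th}=f_0+\frac{\zeta(3/2)}3\Big(\frac T{2\pi}\Big)^{3/2}u-\frac{Tu^{3/2}}{6\pi}+O(T^{1/2}u^2). \tag{20}
$$

The liquid density solves the pressure balance $uf'-f=-f_0$. Take $g_3=0$ and let $T\to0$. For $a<a_{dd}$, the vapor pressure $\propto T^{5/2}$ dominates Eq. (19), and

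$$
n_*\simeq n_0\Big[1+\frac{15\sqrt\pi\,\zeta(5/2)}{2\sqrt2}\Big(\frac T{C_{dd}n_0}\Big)^{5/2}\Big],\qquad n_0=\frac{25\pi(a_{dd}-a)^2}{27648\,a_{dd}^5}. \tag{21}
$$

At $a=a_{dd}$, scaling gives $C_{dd}n_*\propto T$. For $a>a_{dd}$, Eq. (20) applies, and the balance reads $2\pi(a-a_{dd})n^2=Tu^{3/2}/12\pi$. Restoring units,

$$
n_*\simeq\frac3\pi\Big(\frac{mk_BT}{\hbar^2}\Big)^2\frac{a_{dd}^3}{(a-a_{dd})^2}. \tag{22}
$$

## IV. Quantum droplets

Theorem 1(b) applies to a finite droplet. Minimizers of Eq. (5), written in terms of $\Psi=\sqrt{u/\lambda}$ and $n=\Psi^2$, satisfy

$$
\mu\Psi=\Big[-\tfrac12\nabla^2+\lambda U+g_2n+V_d*n+\tfrac12g_3n^2+\lambda\int_kV\Big(\frac{E_k}{2\varepsilon_k}\coth\frac{\varepsilon_k}{2T}-\frac12\Big)\Big]\Psi. \tag{23}
$$

Here $\hat V_d=C_{dd}(k_z^2/k^2-\frac13)$, and $\varepsilon_k$ is evaluated at the local value $u=\lambda n$.

Equation (23) has the form used in Refs. [9–11], with the threshold interaction $\lambda V\ge0$ in the fluctuation integral. That integral is real and finite at every density. The distance from threshold enters only through the mean-field terms, and Theorem 1 shows that no other correction arises at this order.

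The theorem also controls the density profile. The free energy is concave in $U$. Apply the theorem to $U\pm tU_1$, where $U_1$ is any admissible trap function. Up to $o(1)$, the Gibbs expectation of $\lambda|\Lambda|^{-1}\sum_iU_1(x_i)$ then lies between the two difference quotients of $\mathcal F_{\min}/|\Lambda|$. Hence, whenever the near-minimizers have a unique weak limit in rescaled coordinates, $\lambda$ times the exact density converges to it.

To find the size of a droplet, take $L_x=L_y=R\lambda^{-1/2}$ and $L_z\gg L_x$. Let $\sqrt u$ be a fixed smooth, compactly supported function of the rescaled coordinates. Then

$$
\frac{I[u]}{|\Lambda|}=O(R^{-2}),\qquad \frac{D[u]}{\lambda|\Lambda|}=O\Big(\frac{R^2\ln(L_z/L_x)}{\lambda^2L_z^2}\Big). \tag{24}
$$

The logarithm comes from integrating $k_z^2/(k_\perp^2+k_z^2)$ over $k_\perp\lesssim1/L_x$.

For fixed $R$ and $L_z\sim\lambda^{-1}\sqrt{\ln(1/\lambda)}$, the gradient, dipolar, trap, quantum and thermal energies are all of order $|\Lambda|$. The volume is then far below $\lambda^{-9/4}$, so Theorem 1(b) resolves every one of them.

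Self-binding follows directly. Set $U=0$ and $L_z=\lambda^{-1}\ln(1/\lambda)$, and choose $W\subset(0,u_*)$. Take profiles that approximate $u_*$ on part of the box and zero elsewhere. By Eq. (24), their gradient and dipolar costs vanish as $\lambda\to0$ and then $R\to\infty$. In this limit Theorem 1 gives

$$
F/|\Lambda|\to f_0+\min_{r\in W}\nu_*r .
$$

This lies strictly below $\min_Wf$, the value for a uniform cloud.

The function $f(u)-f_0-\nu_*u$ is nonnegative and vanishes only at $0$ and $u_*$. Near-minimizers are therefore close to one of these two values on all but a vanishing fraction of the box. The dense part is the droplet. It is bound by $\lambda[f'(0)-\nu_*]>0$ per atom relative to a very dilute condensate in the same vapor. The rest of the box carries the free energy $f_0$ of the thermal halo. This holds for either sign of $a-a_{dd}$.

There is no conflict with the loss of droplet atoms on heating reported in Ref. [8]. That effect concerns a fixed total number near the condensation temperature, where the halo holds a finite fraction of the atoms. Theorem 2 concerns the density of the liquid itself.

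## V. Conclusions

We have derived the temperature-dependent extended GP functional of a dipolar droplet from the many-body Hamiltonian, including three-body forces and the full dipolar tail. Its fluctuation term needs no cutoff or fit. For short-range forces it reduces to Eqs. (17) and (18), which replace the $T^2$ law by a $T^3$ law. The resulting liquid is compressed by heating and persists for $a>a_{dd}$.

The result has definite limits:

- It holds at weak coupling, with many atoms inside the range of the potential. The contact limit is taken afterwards, so hard cores and ratios $a_{dd}/a$ far from 1 are not covered.
- The temperature is comparable to $C_{dd}n$, and hence well below the condensation temperature of the liquid.
- Coexistence is established for the limiting free energy. We have not proved a sharp transition at fixed $\lambda$, or phase coherence across the whole droplet.

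Equation (22) offers a direct test for path-integral simulations, since it predicts a liquid where the zero-temperature theory has none.
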